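# Boundary transitions without post-selection from a single round of measurements on a gapless qubit chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating the basis in which a one-dimensional critical state is measured can drive a transition in the post-measurement wavefunction. Known examples require post-selecting or reweighting the outcomes, and it has been open whether such a transition can survive Born-rule sampling. We prove that it can. We use a binary linear code to decorate finitely many critical Ising chains into a gapless cluster state, and measure a subset of the qubits along $\cos\omega\,X+\sin\omega\,Z$. If the code and its dual have sufficiently large distance, long-range order persists up to a critical angle $0<\omega_c<\pi/2$, with no outcome discarded. At small tilt, an explicit decoder reveals the order at distance $r$ in time $O(r\log r)$. At large tilt, even the optimal decoder yields power-law decay, with an exponent approaching $1/4$. In the gapped descendant, any tilt destroys the order.

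## I. Introduction

Local measurements can rearrange the long-distance correlations of an entangled state in a single step. The observer does not choose the outcome, however. An effect that needs one prescribed record costs exponentially many repetitions. An effect shared by typical records can be revealed by classical processing of each run.

The cluster state illustrates the role of dimensionality. Measuring one sublattice in the $X$ basis prepares a Greenberger-Horne-Zeilinger (GHZ) state on the other, up to known spin flips. In two or more dimensions, this order survives a finite tilt of the basis under Born-rule sampling [1,2]. In one dimension it survives no tilt at all [1].

Critical states offer more possibilities, because measurements act as a defect line in a conformal field theory [3–6]. Liu, Murciano, Mross and Alicea [7] showed, using field theory and numerics, that a gapless parent of the one-dimensional cluster state keeps its measurement-induced order up to a finite tilt angle. Beyond this *measurement-induced boundary transition*, correlations decay algebraically. Their transition requires post-selecting a uniform record, or weighting records by squared Born probabilities. Their post-selection-free decoder (see also Ref. [8]) applies at zero tilt and gives only power-law correlations. They asked whether boundary transitions exist for typical outcomes, and whether decoding extends to tilted bases.

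Reference [9] adapted the post-selected transition to Rydberg arrays. For Born-rule outcomes, Ref. [3] found a transition tuned by the Luttinger parameter, that is, by changing the state being measured. References [10–12] studied the fixed points reached when weak measurements are relevant, and Ref. [13] related the noise thresholds of conformal codes to scaling dimensions. Inference transitions are also known in two-dimensional classical models [14,15]. To our knowledge, no basis-tuned Born-rule transition has been established on a fixed one-dimensional critical state.

We construct such a transition and prove that both of its sides exist. The Hamiltonian is local and translation invariant, and the measurements act on single qubits. A code makes every undetectable error flip many Ising chains at once. Critical correlations then expose that error at every length scale. Kramers-Wannier duality lets the same decoding argument prove the *absence* of order at large tilt. The construction needs a large, fixed number of qubits per unit cell.

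Section II reviews the critical Ising chain and represents its snapshots by independent random variables. Section III introduces the model and states the result. Section IV constructs the decoder, and Sec. V derives the transition. Section VI gives an outlook, and the appendices prove three probability estimates.

## II. Critical Ising chain review

Let $|\psi\rangle$ be the ground state of the infinite chain $H_{\rm Ising}=-\sum_x(Z_{x-1}Z_x+X_x)$. A $Z$-basis snapshot $\sigma_x=\pm1$ defines domain walls $n_x\in\mathbb F_2$ through $(-1)^{n_x}=\sigma_{x-1}\sigma_x$. By Kramers-Wannier duality, the bits of an $X$-basis snapshot have the same distribution as $n$.

For a finite set $S$, the free-fermion solution [16] and Cauchy's determinant formula give

$$
\Big\langle\prod_{x\in S}Z_{x-1}Z_x\Big\rangle=\det_{x,y\in S}\frac{1}{\pi(x-y+\frac12)}
=\Big(\frac2\pi\Big)^{|S|}\prod_{x<y\in S}\Big(1-\frac1{4(x-y)^2}\Big)^{-1}. \tag{1}
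$$

Wallis's product $\prod_{r\ge1}(1-1/4r^2)=2/\pi$ turns this into

$$
\Big\langle\prod_{x\in S}Z_{x-1}Z_x\Big\rangle=\exp\Big(-2\!\!\sum_{x\in S,\,y\notin S}\!\!\lambda_{|x-y|}\Big),
\qquad \lambda_r=-\frac14\ln\Big(1-\frac1{4r^2}\Big). \tag{2}
$$

Here $\lambda_r=1/(16r^2)+O(r^{-4})$ and $1/(16r^2)\le\lambda_r\le1/(12r^2)$.

Place an independent Poisson number of *arcs*, with mean $\lambda_{y-x}$, on every pair $x<y$. Let $n_x$ be the parity of the number of arcs ending at $x$. This reproduces Eq. (2) for every $S$, and hence the exact distribution of $n$. A critical snapshot is therefore a product of independent interval flips, with the arc $\{x,y\}$ flipping the spins in $[x,y)$. Taking $S$ to be an interval recovers $\langle\sigma_0\sigma_r\rangle\asymp r^{-1/4}$, where $\asymp$ means equality up to bounded factors.

## III. Gapless parent of a coded cluster state

### A. Model

Fix a linear code $\mathcal C\subset\mathbb F_2^N$ with a full-rank parity-check matrix $\mathsf P$, whose rows span the dual code $\mathcal C^\perp$. Cell $x$ contains $N$ *lower* qubits $(x,a)$, one on each leg $a$. It also contains at most $2N$ *upper* qubits $v$, each associated with a product $O_v$ of lower $Z$ operators:

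- one bond qubit per leg, with $O_v=Z_{x-1,a}Z_{x,a}$;
- one check qubit per row $h$ of $\mathsf P$, with $O_v=\prod_aZ_{x,a}^{h_a}$.

Write $v\sim(x,a)$ when $O_v$ contains $Z_{x,a}$. The Hamiltonian is

$$
H=-\sum_vX_vO_v-\sum_{x,a}X_{x,a}\prod_{v\sim(x,a)}Z_v-J\sum_{x,a}Z_{x-1,a}Z_{x,a}. \tag{3}
$$

At $J=0$ its ground state is a gapped cluster state. We study $J=1$.

Let $U$ be the product of controlled-$Z$ gates over all pairs $v\sim(x,a)$. Conjugation by $U$ maps $H$ to $-\sum_vX_v$ plus $N$ copies of $H_{\rm Ising}$, as in the decoration construction of Ref. [17]. The ground state $U|\psi\rangle^{\otimes N}|{+}\cdots{+}\rangle$ is thus critical, with central charge $N/2$. Flipping all lower spins on the legs of a codeword is a symmetry.

### B. Tilted measurements

We projectively measure $\cos\omega\,X_v+\sin\omega\,Z_v$ on every upper qubit, with $0\le\omega\le\pi/2$. The outcome $s_v=\pm1$ acts on $|\psi\rangle^{\otimes N}$ through

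$$
K_{s_v}=\frac{\cos\alpha+s_v\sin\alpha\,O_v}{\sqrt2},\qquad \alpha=\frac\pi4-\frac\omega2. \tag{4}
$$

For $s_v=-1$ there is also a known Pauli factor $O_v$. We drop it, since it does not affect $Z$ correlations. Because $K_{s_v}^2=(1+s_v\cos\omega\,O_v)/2$, each outcome reports $O_v$ with independent error probability $(1-\cos\omega)/2$.

Choose any leg and label it 1. Our order parameter is

$$
G(r)=\sum_{\mathbf s}p_{\mathbf s}\,\big|\langle Z_{0,1}Z_{r,1}\rangle_{\mathbf s}\big|
=\max_{f(\mathbf s)=\pm1}\ \sum_{\mathbf s}p_{\mathbf s}\,f(\mathbf s)\,\langle Z_{0,1}Z_{r,1}\rangle_{\mathbf s}, \tag{5}
$$

where $p_{\mathbf s}$ is the Born probability. For a given decoder $f$, the last sum is an ordinary average over all experimental runs. We define the thermodynamic limit by measuring a finite window of the infinite chain and then enlarging the window. The limit exists because additional outcomes cannot decrease $G$.

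**Theorem.** *There is an absolute constant $d_0$ with the following property. Suppose $\mathcal C$ and $\mathcal C^\perp$ both have distance at least $d_0$. For every $\delta>0$ there are angles $\omega_1>0$ and $\omega_2<\pi/2$ such that:*

*(a) For $\omega\le\omega_1$, $G(r)\ge1-\delta$ for all $r$. An explicit decoder achieves this bound with $O(r\log r)$ arithmetic operations.*

*(b) For $\omega\ge\omega_2$, $C^{-1}r^{-1/4}\le G(r)\le Cr^{-1/4+\delta}$, with $C$ independent of $r$.*

*Moreover, there is a unique $\omega_c\in(0,\pi/2)$ such that $\liminf_{r\to\infty}G(r)$ is positive for $\omega<\omega_c$ and zero for $\omega>\omega_c$.*

Suitable codes exist. For example, the Reed-Muller code ${\rm RM}(k,2k+1)$ is self-dual and has distance $2^{k+1}$ [18].

## IV. Decoding protocol

### A. A classical problem

Both parts of the theorem reduce to one problem. Let $n_x\in\mathbb F_2^N$ collect the domain walls of $N$ independent critical snapshots. We are given

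$$
\hat n=n+u+\nabla\phi,\qquad(\nabla\phi)_x=\phi_x+\phi_{x-1}. \tag{6}
$$

The pairs $(u_x,\phi_x)\in\mathcal C\times\mathbb F_2^N$ are identically distributed, independent of each other and of $n$, and nonzero with probability at most $p$.

If we reconstruct spins by summing $\hat n$, the field $\phi$ corrupts only individual sites. A nonzero $u_x$, which we call a *kink*, corrupts everything to its right. The task is to remove the kinks.

We say a random field has *range* $R$ if its value at $x$ is a translation-covariant function of $(n,u,\phi)$ on $[x-R,x+R]$. Define scales $R_{m+1}=R_m^{3/2}$. Throughout, $R_0$ is sufficiently large in terms of $N$.

**Proposition.** *Suppose $\mathcal C$ has distance $d\ge d_0$ and $p\le R_0^{-10}$. After $m$ rounds of the algorithm below, the data equal $n+u^{(m)}+\nabla\phi^{(m)}$. Here $u^{(m)}_x\in\mathcal C$, both fields have range $R_m$, and*

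$$
\mathbb P\big(u^{(m)}_x\ne0\big)\le R_m^{-10},\qquad
\mathbb P\big(\phi^{(m)}_x\ne\phi^{(m-1)}_x\big)\le R_m^{-4}, \tag{7}
$$

*with $\phi^{(-1)}=0$. The algorithm computes its corrections without reading leg 1.*

Removing isolated errors scale by scale follows the strategy of Refs. [19,20]. The new difficulty is that large-scale errors have no exact syndrome. They must be detected statistically, in a fluctuating field that earlier rounds have already altered.

### B. Detecting a kink

For an interval $B$ on one leg, let $M(B)=|B|^{-7/8}\sum_{x\in B}\sigma_x$. Let $\chi$ truncate its argument to $[-A,A]$. For integers $\ell$ and $Q\ge4$, set $b_k=\ell Q^k$ and $k_*=\lfloor0.01\log_Q\ell\rfloor$, and define

$$
T_\ell(x)=\frac1{k_*}\sum_{k=0}^{k_*-1}\chi\big(M([x-2b_k,\,x-b_k))\big)\;\chi\big(M([x+b_k,\,x+2b_k))\big). \tag{8}
$$

This statistic depends only on domain walls within $\ell^{1.01}$ of $x$. Toggling a domain wall within $\ell$ of $x$ exactly reverses its sign.

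**Lemma 1** (Appendix A). *There are absolute constants $A,Q,\tau,\gamma>0$ such that a critical snapshot satisfies $\mathbb P(T_\ell(x)<2\tau)\le\ell^{-\gamma}$ for all large $\ell$.*

Earlier rounds leave a positive density of wrong spins, correlated with $\sigma$. These could in principle overwhelm a magnetization of order $|B|^{7/8}$. The next lemma shows that they only rescale it. We call a probability *negligible* if it decays faster than every power of $b$, with constants depending only on $N$.

**Lemma 2** (Appendix B). *Assume the conclusions of the Proposition through round $m$. Let $B$ be an interval of length $b\ge R_m^{1.4}$. Except with negligible probability, on each leg $a$,*

$$
\sum_{x\in B}\sigma_{x,a}(-1)^{\phi^{(m)}_{x,a}}=\kappa\sum_{x\in B}\sigma_{x,a}+O(b^{0.87}), \tag{9}
$$

*where $\kappa$ is deterministic and $\kappa=1+O(R_0^{-3})$. With the same exception, $\phi^{(m)}$ is nonzero on at most $4R_0^{-4}b+O(b^{0.87})$ sites of $B$.*

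Finally, rare events at separated locations are nearly independent.

**Lemma 3** (Appendix C). *Let the indicator of the event $E_x$ have range $R$, with $R$ large in terms of $N$. If $|x-y|\ge R^{1.1}$, then $\mathbb P(E_x\cap E_y)\le R\,\mathbb P(E_x)^2+R^{-20}$.*

### C. One round

Evaluate Eq. (8) on the current data for legs $2,\dots,N$, and record a 1 on each leg where it is negative. Let $c_\ell(x)$ be the codeword closest to this pattern on those legs, with ties broken by a fixed rule.

For round $m+1$, write $R=R_m$ and

$$
\ell_1=\lceil R^{1.4}\rceil,\qquad \ell_2=\lceil R^{1.43}\rceil,\qquad \ell_3=\lceil R^{1.45}\rceil .
$$

Using the data at the start of the round:

1. Flag every $x$ with $c_{\ell_1}(x)\ne0$.
2. At each flagged $x$ with no flag in $[x-\ell_2,x)$, add $c_{\ell_3}(x)$ to the data.

The first step locates a kink approximately. The second determines its codeword and cancels it.

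### D. Proof of the Proposition

The case $m=0$ holds by assumption. Suppose the claim holds through round $m$.

**Bookkeeping.** Let $u'$ be $u^{(m)}$ plus the codewords added in step 2. Divide its support into clusters by linking sites at distance at most $\ell_2$. A cluster of diameter at most $\ell_2$ whose codewords sum to zero is the gradient of a field supported within its span. Adding these fields to $\phi^{(m)}$ defines $\phi^{(m+1)}$, and the remaining clusters form $u^{(m+1)}$. Both new fields have range at most $R^{1.48}<R_{m+1}$. This splitting is used only in the analysis.

**Reliability of the tests.** Call the test $(\ell,x)$ *sound* if, on the kink-free data $n+\nabla\phi^{(m)}$, fewer than $(d-1)/2$ of the legs $2,\dots,N$ have $T_\ell(x)\le0$.

The code restricted to those legs has distance at least $d-1$. A sound test therefore returns the sum of the kinks of $u^{(m)}$ within $\ell$ of $x$, provided no other kink lies within $\ell^{1.01}$.

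For $\ell\in\{\ell_1,\ell_3\}$, Eq. (9) shows that $\phi^{(m)}$ changes $T_\ell$ by $O(R_0^{-3}+\ell^{-0.005})<\tau$, except with negligible probability. The uncorrupted legs are independent, so Lemma 1 gives

$$
\mathbb P(\text{unsound})\le2^N\ell^{-\gamma(d-1)/2}+\text{negligible}\le R^{-18}, \tag{10}
$$

provided $d\ge d_0:=1+36/\gamma$.

**Isolated kinks are removed.** Let $W$ be the window of radius $R^{1.5}$ about $x$, and let $S$ be the support of $u^{(m)}$ in $W$. Suppose all tests centered in $W$ are sound, and $S$ is empty or has diameter at most $R^{1.1}$. We claim that $u^{(m+1)}_x=0$.

Within $R^{1.49}$ of $x$, every flag lies within $R^{1.42}$ of $S$. If $u'_x=0$ there is nothing to prove. Otherwise $x$ belongs to $S$ or is flagged, so $S$ lies well inside this region.

The flags in the region span less than $\ell_2$, so step 2 acts only at the leftmost one. That flag is within $\ell_3$ of all of $S$, so the added codeword is $\sum_{y\in S}u^{(m)}_y$. If there is no flag, this sum is already zero, because otherwise the sites of $S$ would be flagged. In both cases $u'$ forms a single cluster of diameter less than $\ell_2$ with zero sum, which proves the claim.

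**Closing the induction.** The window has at most $3R^{1.5}$ sites. A union bound, Lemma 3 and Eq. (10) give

$$
\mathbb P\big(u^{(m+1)}_x\neq0\big)\le9R^3\big(R\cdot R^{-20}+R^{-20}\big)+6R^{1.5}R^{-18}\le R^{-15}=R_{m+1}^{-10}.
$$

A change in $\phi_x$ requires a kink of $u^{(m)}$ or an unsound test in $W$. Its probability is at most $3R^{1.5}(R^{-10}+2R^{-18})\le R^{-6}=R_{m+1}^{-4}$. ∎

## V. Boundary transition from tilted measurements

### A. Long-range order at small tilt

Write a snapshot of the lower qubits as $\sigma=(-1)^z$, so that $n=\nabla z$. In bit form, the bond and check outcomes are

$$
s^{\rm b}_x=n_x+e_x,\qquad s^{\rm c}_x=\mathsf Pz_x+e'_x ,
$$

where $e$ and $e'$ are the independent errors described after Eq. (4). Let $\mathsf P^+$ be a right inverse of $\mathsf P$. From the record we compute

$$
\hat n_x=s^{\rm b}_x+\mathsf P^+\big(\mathsf Ps^{\rm b}_x+s^{\rm c}_x+s^{\rm c}_{x-1}\big)
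=n_x+(1+\mathsf P^+\mathsf P)e_x+\big(\nabla\mathsf P^+e'\big)_x. \tag{11}
$$

The middle term on the right is annihilated by $\mathsf P$, so it is a codeword. Equation (11) thus has the form of Eq. (6), with $p=N(1-\cos\omega)$. The Proposition applies on an interval $0\le\omega\le\omega_1$ with $\omega_1>0$.

Take the smallest $m$ with $R_m^2\ge r$. Let $f(\mathbf s)$ be $-1$ raised to the sum of the corrected leg-1 data over $0<x\le r$. Then $f=\sigma_{0,1}\sigma_{r,1}$ unless a kink remains in this interval or $\phi^{(m)}$ is nonzero at an endpoint. By Eq. (7), the error probability is at most $rR_m^{-10}+2\sum_iR_i^{-4}\le5R_0^{-4}$. Hence

$$
\sum_{\mathbf s}p_{\mathbf s}f(\mathbf s)\langle Z_{0,1}Z_{r,1}\rangle_{\mathbf s}\ge1-10R_0^{-4}\qquad\text{for all }r. \tag{12}
$$

The decoder reads $O(r)$ cells. Using partial sums, round $i$ takes $O(r\log R_i)$ operations, and these add up to $O(r\log r)$. Taking $R_0$ large proves part (a).

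The measurement preserves the codeword symmetries, so this order is of GHZ type. As in Ref. [7], it coexists with algebraic correlations. Indeed, averaging Eq. (4) over outcomes applies each $O_v$ independently with probability

$$
q=\sin^2\alpha=\tfrac12(1-\sin\omega). \tag{13}
$$

For a codeword $c$ of weight $|c|$, the string $\prod_{0<x\le r}\prod_aX_{x,a}^{c_a}$ anticommutes only with the $2|c|$ bond operators at its ends. Its Born average is therefore $(\sin\omega)^{2|c|}\langle\sigma_0\sigma_r\rangle^{|c|}\asymp r^{-|c|/4}$ for $\omega>0$.

### B. Power-law decay at large tilt

The trivial decoder $f=1$ gives $G(r)\ge\langle\sigma_0\sigma_r\rangle$, which is the lower bound in part (b). For the upper bound, we use the fact that the probability in Eq. (13) is small near $\omega=\pi/2$.

**A fidelity bound.** Let $\varrho$ be the outcome-averaged state of the lower qubits, and put $\mathcal Z=Z_{0,1}Z_{r,1}$. The fidelity $F(\varrho,\varrho')=\|\sqrt\varrho\sqrt{\varrho'}\|_1$ is jointly concave and cannot decrease under measurement [21]. Therefore

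$$
G(r)\le F(\varrho,\mathcal Z\varrho\mathcal Z)\le\int\sqrt{dP_0\,dP_1}, \tag{14}
$$

where $P_0$ and $P_1$ are the outcome distributions of any one measurement on the two states. The middle quantity is the fidelity correlator of Ref. [22]. We now design a measurement, used only in this proof, that distinguishes the two states well. Our bounds will be uniform in the measured window once it is large enough.

**The dual decoding problem.** By Eq. (13), $\varrho$ is a mixture of states $Z_E|\psi\rangle^{\otimes N}$, where $Z_E=\prod_{x,a}Z_{x,a}^{E_{x,a}}$ and $E=u+\nabla\phi$. The check operators supply $u_x\in\mathcal C^\perp$, and the bond operators supply $\phi$.

Measure legs $2,\dots,N$ in the $X$ basis. By duality, the result has the form of Eq. (6) for the code $\mathcal C^\perp$, with $p=N(1-\sin\omega)$. The Proposition applies for $\omega\ge\omega_2$, with $\omega_2<\pi/2$. Run the decoder until $R_m\ge r$. Its corrections are full codewords, so they also estimate the kinks on leg 1, which is still unmeasured.

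**Measuring leg 1.** Put $\eta_x=\sum_{y\le x}E_{y,1}$, and let $P_\eta$ be the distribution of

$$
Y_{xy}=2\sqrt{\lambda_{y-x}}\,(-1)^{\eta_x+\eta_y}+g_{xy},\qquad x<y, \tag{15}
$$

where the $g_{xy}$ are independent standard Gaussians. Two unit-variance Gaussians with means $\pm2\sqrt\lambda$ have overlap $\int\sqrt{dP\,dP'}=e^{-2\lambda}$. Equation (2) therefore gives, on leg 1,

$$
\langle\psi|Z_EZ_{E'}|\psi\rangle=\int\sqrt{dP_\eta\,dP_{\eta'}}.
$$

When $E+E'$ has odd weight on this leg, both sides vanish. The left side does so by symmetry, and the right because the sum of $\lambda$ across a cut diverges.

Thus $Z_E|\psi\rangle\mapsto\sqrt{dP_\eta}$ extends to an isometry. Applying it and reading out $Y$ is a single measurement that produces Eq. (15) for every $E$. Conjugating by $\mathcal Z$ adds the indicator of $[0,r)$ to $\eta$.

**The test statistic.** Let $\mathcal A$ consist of the pairs $x<0\le y$ with both ends within $r/2$ of $0$, together with their translates by $r$. Then

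$$
V:=4\sum_{\mathcal A}\lambda_{y-x}=\tfrac12\ln r+O(1).
$$

Let $\hat\eta$ be the running sum of the decoder's corrections on leg 1, and define

$$
L=\sum_{\mathcal A}2\sqrt{\lambda_{y-x}}\,(-1)^{\hat\eta_x+\hat\eta_y}Y_{xy},\qquad
\Xi=8\sum_{\mathcal A}\lambda_{y-x}\,\mathbf 1\big[(\eta+\hat\eta)_x\ne(\eta+\hat\eta)_y\big].
$$

Given $E$ and the outcomes on the other legs, $L$ is Gaussian with variance $V$. Its mean is $V-\Xi$ in $\varrho$ and $-(V-\Xi)$ in $\mathcal Z\varrho\mathcal Z$. Applying the Cauchy-Schwarz inequality to Eq. (14) gives

$$
G(r)\le\big(\mathbb E_0e^{-L}\;\mathbb E_1e^{L}\big)^{1/2}=e^{-V/2}\,\mathbb Ee^{\Xi}\le Cr^{-1/4}\,\mathbb Ee^{\Xi}. \tag{16}
$$

**Bounding the residual errors.** We always have $e^\Xi\le e^{2V}=O(r)$. A kink survives in $[-r,2r]$ with probability $O(r^{-9})$, so that event contributes $O(r^{-8})$ to $\mathbb Ee^\Xi$. Otherwise $\eta+\hat\eta$ equals the leg-1 component of $\phi^{(m)}$ there, up to a constant.

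Set $\epsilon=10R_0^{-4}$. Call a power of two $b\le r$ *bad* if $\phi^{(m)}$ is nonzero on more than $\epsilon b$ sites of $[-b,b)$ or of $[r-b,r+b)$. Lemma 2 controls all rounds with $R_i^{1.4}\le2b$. Later rounds change a given site with probability $O(b^{-20/7})$, and Markov's inequality controls their contribution. Thus $\mathbb P(b\text{ is bad})\le Cb^{-20/7}$, with $C$ depending on $R_0$ and $N$.

Let $b_*$ be the largest bad scale, or 1 if there is none. Then $\mathbb Eb_*$ is bounded uniformly in $r$. The pairs in $\mathcal A$ contribute to $\Xi$ as follows:

- Those with both ends within $2b_*$ of their center ($0$ or $r$) contribute at most $\ln b_*+O(1)$.
- Those with exactly one such end contribute $O(1)$.
- The others contribute $O(\epsilon)$ per dyadic scale, since a site at distance $x$ from the center carries weight $O(1/x)$.

Hence $\mathbb Ee^\Xi\le Cr^{C'\epsilon}$ with $C'$ absolute. Choosing $R_0$ so that $C'\epsilon\le\delta$ in Eq. (16) proves part (b).

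### C. The critical angle

A record at larger $\omega$ can be simulated by randomly flipping the bits of a record at smaller $\omega$. By Eq. (5), $G(r)$ is therefore non-increasing in $\omega$. The angles with $\liminf_rG(r)>0$ thus form an interval starting at zero. Parts (a) and (b), with $\delta<1/4$, place its endpoint $\omega_c$ strictly between $0$ and $\pi/2$. This completes the proof of the Theorem. ∎

The result extends to weak measurements, with operators proportional to $e^{\beta s_v(\cos\omega X_v+\sin\omega Z_v)}$. These replace $\cos\omega$ by $\tanh(2\beta)\cos\omega$ in the joint distribution of $\mathbf s$ and $\sigma$, which is all that $G$ depends on. The phase boundary is therefore exactly

$$
\tanh(2\beta)\cos\omega=\cos\omega_c. \tag{17}
$$

The gapped descendant at $J=0$ has no such transition. Its snapshots $z$ are uniformly distributed. Even if every $\mathsf Pz_x$ is revealed exactly, the $n_x$ remain independent given the record, each supported on a coset of $\mathcal C$. Some codeword is nonzero on leg 1, because $\mathcal C^\perp$ has distance greater than one. For $\omega>0$, each $n_{x,1}$ then takes both values with probability bounded away from zero, so $G(r)$ decays exponentially.

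## VI. Discussion and outlook

We have shown that a basis-tuned boundary transition can occur for Born-rule outcomes on a fixed one-dimensional critical state, and that long-range order can be decoded efficiently at nonzero tilt. This answers affirmatively the two questions of Ref. [7] recalled in Sec. I. The mechanism differs from the one proposed there, which was a competition between two relevant measurement operators. Here the code stabilizes the $X$-basis limit, and the dual code stabilizes the $Z$-basis limit.

Our value of $d_0$ is far from optimal, and we have not evaluated it. A scaling argument, which is not a proof, suggests the true requirements. Near $\omega=\pi/2$, the measured checks have dimension at least $d^\perp/8$, where $d^\perp$ is the dual distance. They should be irrelevant when this exceeds $1/2$ [3,13]. Near $\omega=0$, a kink should escape detection up to length $\ell$ with probability about $\ell^{-d/8}$, while having $\ell$ possible positions. This suggests that $d>8$ and $d^\perp>4$ suffice, conditions met by the self-dual $[48,24,12]$ code.

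Several questions remain open. The theorem does not cover the two-leg parent of Ref. [7] or the minimal models studied there. It does not determine $\omega_c$ or the boundary theory at that angle, and it does not exclude further regimes between $\omega_c$ and $\omega_2$. It would also be useful to know whether an efficient decoder can work all the way up to $\omega_c$.

## Appendix A: Reliability of the single-leg test

We prove Lemma 1. Let $t_k=\chi(M_k^-)\chi(M_k^+)$ be the $k$th term of Eq. (8).

From $\langle\sigma_0\sigma_r\rangle\asymp r^{-1/4}$ we have $\mathbb EM_k^-M_k^+\ge12\tau$ for an absolute $\tau>0$, and $\mathbb E(M_k^\pm)^2=O(1)$. The Lebowitz inequality [23] gives $\mathbb EM^4\le3(\mathbb EM^2)^2$ for zero-field Ising ferromagnets. It applies to our snapshots through the Trotter representation. Since $\|M-\chi(M)\|_2^2\le\mathbb EM^4/A^2$, we can fix $A$ so that $\mathbb Et_k\ge6\tau$.

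Say that an arc *touches* scale $k$ if its nearer end is within $2b_k$ of $x$ and its farther end is at distance at least $b_k$. Any other arc flips both blocks or neither, and so leaves $t_k$ unchanged. The scales touched by an arc are consecutive. The mean number of arcs touching both $k$ and $k+j$, for $j\ge1$, is $O(Q^{-j})$.

Delete every arc that touches more than one scale, and call the resulting variables $t_k'$. They are independent, and $\mathbb Et_k'\ge6\tau-O(A^2/Q)\ge5\tau$ for large $Q$. By Hoeffding's inequality, their average falls below $4\tau$ with probability at most $e^{-\tau^2k_*/2A^4}$.

Let $\mathcal N$ be the number of scales touched by deleted arcs. The Poisson generating function gives

$$
\mathbb Ee^{\mathcal N}\le\exp\Big(Ck_*\sum_{j\ge1}Q^{-j}e^{j+1}\Big)\le e^{C'k_*/Q}.
$$

For a large absolute $Q$, it follows that $\mathbb P(\mathcal N>\tau k_*/A^2)\le e^{-\tau k_*/2A^2}$.

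Restoring the deleted arcs changes the average by at most $2A^2\mathcal N/k_*$. Outside the two exceptional events, $T_\ell(x)\ge4\tau-2\tau$. Since $k_*=\lfloor0.01\log_Q\ell\rfloor$, the lemma follows. ∎

## Appendix B: Block magnetization after decoding

We prove Lemma 2. Let $k\le m$ be the last round with $R_k\le b^{1/4}$, and set $k=-1$ if there is none.

**Removing long arcs.** Choose a cutoff $w\le b$, and call an arc on any leg *long* if its length exceeds $w$. For a field $F$ of range $R\ll w$, let $F^<$ be its value with all long arcs deleted. We use three facts.

(i) The mean number of long arcs ending within $R$ of $B$ is $O(b/w)$. By the Poisson tail bound, $F=F^<$ on all but $O(b^{1.001}R/w)$ sites of $B$, except with negligible probability.

(ii) With probability at least $1/2$, no long arc ends within $R$ of $x$. This event is independent of $F^<_x$, so $\mathbb P(F_x^<\ne0)\le2\,\mathbb P(F_x\ne0)$.

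(iii) Cut $B$ into pieces of length $\lceil4w\rceil$. The restrictions of $F^<$ to the even pieces are mutually independent, as are its restrictions to the odd pieces.

**Rounds after $k$.** Take $F=\phi^{(m)}+\phi^{(k)}$ and $w=b^{0.86}$. This field has range at most $b^{5/7}$, and Eq. (7) gives $\mathbb P(F_x\ne0)\le2/b$.

By (ii), the expected number of pieces on which $F^<$ is somewhere nonzero is $O(1)$. By (iii) and the Chernoff bound, there are at most $b^{0.001}$ such pieces, except with negligible probability. Together with (i), this shows that these rounds alter $O(b^{0.87})$ sites of $B$.

**Rounds up to $k$.** Now take $w=b^{1/2}$, fix a leg, and put $D^{(i)}_x=(-1)^{\phi^{(i)}_{x,a}}$. Factor $\sigma_x=\sigma_x^<\sigma_x^>$, where $\sigma_x^<$ is the sign produced by the short arcs covering $x$. Define

$$
\mu=\mathbb E\big[\sigma_x^<D_x^{(k)<}\big],\qquad\mu_0=\mathbb E\sigma_x^<>0,\qquad\kappa=\mu/\mu_0.
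$$

Condition on $\sigma^>$. The variables $\sigma_x^>(\sigma_x^<D_x^{(k)<}-\mu)$ are bounded and centered, and they have the independence property (iii). Hoeffding's inequality and (i) give, except with negligible probability,

$$
\sum_B\sigma_xD^{(k)}_x=\mu\sum_B\sigma_x^>+O(b^{0.76}),\qquad
\sum_B\sigma_x=\mu_0\sum_B\sigma_x^>+O(b^{0.76}). \tag{B1}
$$

The same argument applies to $\mathbf 1[\phi_x^{(k)<}\ne0]$, whose mean is at most $4R_0^{-4}$ by (ii). Combined with the bound on later rounds, this proves the counting statement.

**The factor $\kappa$.** Write $D^{(k)}-1=\sum_{i=0}^kF^{(i)}$, where $F^{(i)}=D^{(i)}-D^{(i-1)}$. Short arcs that cover $x$ but have both ends outside $[x-R_i,x+R_i]$ are independent of $F_x^{(i)<}$. They contribute the same factor to $\mathbb E[\sigma_x^<F_x^{(i)<}]$ and to $\mu_0$.

The other arcs covering $x$ have mean number at most

$$
\sum_r\min(r,\,2R_i+2)\,\lambda_r=\tfrac1{16}\ln R_i+O(1).
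$$

Their factor in $\mu_0$ is thus at least a constant times $R_i^{-1/8}$. Using (ii) and Eq. (7),

$$
|\kappa-1|\le C\sum_{i\ge0}R_i^{1/8}R_i^{-4}=O(R_0^{-3}).
$$

Eliminating $\sum_B\sigma_x^>$ from Eq. (B1), and restoring the rounds after $k$, gives Eq. (9). ∎

## Appendix C: Decoupling of rare events

We prove Lemma 3. Consider the windows of radius $R$ about $x$ and $y$, and call an arc *crossing* if it has one end in each. Given the crossing arcs, $E_x$ and $E_y$ are independent.

Each possible crossing arc has intensity at most $\lambda_{\max}=O(R^{-2.2})$. Put $\theta=N^2(2R+1)^2\lambda_{\max}=O(R^{-0.2})$. More than 110 crossing arcs occur with probability $O(R^{-22})$.

Let $f_x(j)$ be the probability of $E_x$ when the crossing arcs are deleted and $j$ domain walls are toggled. The toggles are chosen independently and uniformly among the sites and legs of the window about $x$. Summing over the endpoints of the crossing arcs gives

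$$
\mathbb P(E_x\cap E_y)\le\sum_{j=0}^{110}\frac{\theta^j}{j!}f_x(j)f_y(j)+O(R^{-22}). \tag{C1}
$$

Crossing arcs are absent with probability at least $1/2$, so $f_x(0)\le2\,\mathbb P(E_x)$.

To bound $f_x(j)$, consider the arcs joining the window to the $\lfloor R\rfloor$ sites immediately on its left. None of them is crossing, and each has intensity at least $1/(144R^2)$. Splitting off this uniform intensity shows that the window already receives an independent Poisson number of uniformly placed toggles. Their mean $\nu$ is bounded above and below by positive constants depending only on $N$.

Adding $j$ toggles shifts this Poisson count by $j$. At total count $t$, the likelihood ratio of the shifted to the original distribution is at most $(t/\nu)^j$. Counts above $\ln R$ have probability smaller than any power of $1/R$. Therefore

$$
f_x(j)\le2(\ln R/\nu)^j\,\mathbb P(E_x)+O(R^{-22}),
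$$

and likewise for $y$. Equation (C1) is then at most $C(\ln R)^{220}\,\mathbb P(E_x)^2+O(R^{-21})$, which proves the lemma for large $R$. ∎
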